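\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\begin{document}

\title{Normal states of type III factors\\ and subalgebras of infinite index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a type III factor with separable predual. We determine the von
Neumann subalgebras $N\subset M$ with the following property: for any normal
states $\ph_1,\dots,\ph_k$ on $M$ and any faithful normal state $\omega$ on
$N$, some unitary $u\in M$ satisfies $\ph_i\circ\Ad u=\omega$ on $N$ for all
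$i$. Kawahigashi, Ogata and St\o rmer proved this for finite dimensional $N$.
For $M$ of type III$_1$, it holds if and only if $N$ has no nonzero central
projection $z$ such that $Nz\subset zMz$ has finite index. No conditional
expectation is assumed. This index criterion is false for every other type III
factor. We give a necessary and sufficient condition valid in all cases, and
deduce the property for all subalgebras of type I, in particular for all
maximal abelian subalgebras.
\end{abstract}

\section{Introduction}

Let $M$ be a type III factor with separable predual, and write
$\Ad a(x)=a^*xa$. Two normal states on $M$ need not be unitarily conjugate, but
a subalgebra may be too small to see this. Call a unital von Neumann subalgebra
$N\subset M$ \emph{flexible} if, for any normal states $\ph_1,\dots,\ph_k$ on
$M$ and any faithful normal state $\omega$ on $N$, there is a unitary $u\in M$
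with
\[
\ph_i\circ\Ad u|_N=\omega,\qquad i=1,\dots,k.
\]
Kawahigashi, Ogata and St\o rmer \cite{KOS} proved that finite dimensional
subalgebras are flexible. For an infinite dimensional algebra with a faithful
state they construct one particular embedding on which the states agree,
passing through a type I factor. Here the position of $N$ in $M$ is given in
advance, and we find all the flexible subalgebras.

There is an obstruction coming from the index. We say that $N\subset M$ has
\emph{finite index} if there are a normal conditional expectation $E:M\to N$
and $c>0$ with $E(x)\ge cx$ for all $x\ge0$, as in \cite{PP}. Otherwise the
index is infinite. A \emph{summand} of $N\subset M$ is an inclusion
$Nz\subset zMz$, where $z$ is a nonzero central projection of $N$. Our main
result is that \emph{a subalgebra of a type III$_1$ factor is flexible if and
only if it has no summand of finite index} (Theorem \ref{IIIone}). In particular,
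a subfactor is flexible exactly when its index is infinite.

This rests on a criterion for flexibility in an arbitrary type III factor,
proved in Section \ref{general}. It shows that the approximate property implies
the exact one, and that every subalgebra of type I is flexible. In Section
\ref{detect} we restate the criterion in terms of extensions of normal states,
for $M$ not of type III$_0$. In Section \ref{other} we show that the index
criterion fails in every type III factor which is not of type III$_1$.

The closest results we know, apart from \cite{KOS}, concern II$_1$ factors.
Popa \cite{P2} proved that if $Np\subset pMp$ has infinite index for all nonzero
projections $p\in N'\cap M$, then a separable subalgebra can be conjugated in
the ultrapower to be orthogonal to the ultrapower of $N$. Jeong \cite{J}
extended this to completely positive maps. For subfactors satisfying Popa's
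condition, Bisch and C\'aceres \cite{BC} proved an exact result: each positive
contraction in $N$ is the expectation of a projection. Like them, we reach an
exact solution by successive corrections. In our setting there is no trace and
possibly no expectation, and only central projections of $N$ matter.

In type III$_1$, the theorem of Connes and St\o rmer \cite{CS} gives the
approximate statement for one state and $N=M$. We use it in Section
\ref{one}. To produce conditional expectations in Section \ref{detect}, we use a
theorem from a recent preprint of Marrakchi \cite{M2}. Theorems \ref{main},
\ref{ext} and \ref{fail} and Corollary \ref{typeI} do not depend on that
preprint.

\section{Factors of type III}\label{general}

Throughout, $M$ is a type III factor with separable predual, in standard form on
$H$, and $N$ is a unital von Neumann subalgebra. Let $\Omega$ be a cyclic and
separating unit vector, with vector states $\ph$ on $M$ and $\ph'$ on $M'$. For
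a von Neumann algebra $A$ on $H$, let $[\xi,\eta]_A$ be the functional
$x\mapsto\langle x\xi,\eta\rangle$ on $A$, and put $[\xi]_A=[\xi,\xi]_A$. A
bounded sequence $(\zeta_n)$ in $H$ is
\begin{itemize}
\item \emph{$A$-null} if $\|[\zeta_n,\eta]_A\|\to0$ for every $\eta\in H$;
\item \emph{$A$-tight} if $\{[\zeta_n]_A\}$ is relatively weakly compact in $A_*$.
\end{itemize}
The first notion is modelled on Popa's non-intertwining condition, which is the
hypothesis of \cite{P2}.

\begin{thm}\label{main}
The following are equivalent.
\begin{itemize}
\item[(i)] $N$ is flexible in $M$.
\item[(ii)] For any normal states $\ph_1,\dots,\ph_k$ on $M$, any faithful normal
state $\omega$ on $N$ and any $\eps>0$, there is a unitary $u\in M$ with
$\|\ph_i\circ\Ad u|_N-\omega\|<\eps$ for all $i$.
\item[(iii)] For each nonzero central projection $z\in N$, there are contractions
$s_n\in zM$ such that $(s_n\Omega)$ is $N$-null and $N$-tight, and does not tend
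to $0$ in norm.
\end{itemize}
\end{thm}

\begin{cor}\label{typeI}
Every subalgebra of type I is flexible. In particular, so is every maximal
abelian subalgebra, with or without a conditional expectation.
\end{cor}

The work lies in (iii) $\Rightarrow$ (i), and the plan is as follows. We first
make the sequences null and tight for $M'$ as well. Such sequences can be added
without cross terms, so the Hahn--Banach theorem applies and gives an
approximate solution. We then correct an approximate solution by a unitary close
to $1$, and iterate.

We use two consequences of Akemann's compactness criterion
\cite[Theorem III.5.4]{T}. Let $K$ be a relatively weakly compact set of positive
normal functionals. Then the positive functionals dominated by members of $K$
form a relatively weakly compact set. Also $\sup_{\psi\in K}\psi(y_n)\to0$
whenever $y_n$ are positive contractions tending strongly to $0$.

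For $a\in A$ and $b\in A'$ we have
\begin{align*}
\|[a\xi,\eta]_A\|&\le\|a\|\,\|[\xi,\eta]_A\|, & [b\xi,\eta]_A&=[\xi,b^*\eta]_A,\\
[a\xi]_A&=[\xi]_A\circ\Ad a, & [b\xi]_A&\le\|b\|^2[\xi]_A.
\end{align*}
Thus, for $A=N$ or $A=M'$, the $A$-null sequences and the $A$-tight sequences
form vector spaces invariant under $N$ and $M'$. Since $M'\Omega$ is dense, if
$s_n\in M$ are contractions and $(s_n\Omega)$ is $A$-null or $A$-tight, then so
is $(s_n\xi)$ for every $\xi$. In particular, (iii) does not depend on $\Omega$.

The next lemma is standard. Its first part is a form of Uhlmann's theorem
\cite{U}.

\begin{lem}\label{std}
{\rm(1)} For $\xi,\zeta\in H$, the infimum of $\|u\xi-\zeta\|^2$ over the unitaries
$u\in M$ is at most $\|[\xi]_{M'}-[\zeta]_{M'}\|$.

{\rm(2)} If $\omega,\theta$ are positive normal functionals on a von Neumann
algebra $A$, there is a contraction $c\in A$ with
\[
(\omega+\theta)\circ\Ad c=\omega,\qquad \omega((1-c)^*(1-c))\le\|\theta\|.
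\]
\end{lem}

\begin{proof}
(1) Take polar decompositions $\xi=v|\xi|$ and $\zeta=w|\zeta|$, with $v,w\in M$
and $|\xi|,|\zeta|$ in the positive cone. Then
$\langle wv^*\xi,\zeta\rangle=\langle|\xi|,|\zeta|\rangle$. The unitaries are
weakly dense in the unit ball of $M$. Indeed, take nontrivial projections
$r_n\uparrow1$; as $r_n\sim1-r_n$, every contraction in $r_nMr_n$ is a corner of
a unitary in $M$. So the infimum is at most $\||\xi|-|\zeta|\|^2$, and the
Araki--Powers--St\o rmer inequality applies.

(2) Let $\xi=\omega^{1/2}$ and $\xi'=(\omega+\theta)^{1/2}$ in $L^2(A)$. As
$[\xi]_{A'}\le[\xi']_{A'}$, there is a contraction $c\in A$ with $c\xi'=\xi$. Then
$\|(c-1)\xi\|^2=\|c(\xi-\xi')\|^2\le\|\theta\|$ by the same inequality.
\end{proof}

Fix a dense sequence $(\eta_l)_{l\ge1}$ in the unit ball of $H$, and put
$\nu(\zeta)=\sum_l2^{-l}\|[\zeta,\eta_l]_N\|$. A bounded sequence $(\zeta_n)$ is
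$N$-null if and only if $\nu(\zeta_n)\to0$.

\begin{lem}\label{bessel}
Let $\zeta_1,\dots,\zeta_k$ be unit vectors with $\|[\zeta_i,\zeta_j]_N\|\le1/k$
for $i\ne j$, and let $b\in N'$ be a contraction. Then
$\nu(b\zeta_i)\le\sqrt{2/k}$ for some $i$.
\end{lem}

\begin{proof}
For contractions $x_i\in N$ we have $\|\sum_ix_i\zeta_i\|^2\le2k$. Hence
$\sum_i\|[\zeta_i,b^*\eta_l]_N\|\le\sqrt{2k}$ for each $l$, and so
$\sum_i\nu(b\zeta_i)\le\sqrt{2k}$.
\end{proof}

In the next four lemmas we assume (iii). Call a sequence \emph{admissible} if it
is null and tight for both $N$ and $M'$. We construct such sequences with random
signs and the fourth moment estimate familiar from Khintchine inequalities.
Compare the implementation of binormal states in \cite[Section 2]{M1}.

\begin{lem}\label{adm}
For each nonzero central projection $z\in N$, there is an admissible sequence in
$zH$ whose norms converge to a positive number.
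\end{lem}

\begin{proof}
Take $(s_n)$ as in (iii). By the Eberlein--\v Smulian theorem and separability,
we may pass to a subsequence along which $\psi\circ\Ad s_n|_N$ converges weakly
for every $\psi\in M_*$. The limit defines a linear contraction
$\Theta:M_*\to N_*$, and we may assume $(\Theta\ph)(1)>0$. Given a finite set
$F\subset H$ and $\eps>0$, we shall find $g\in zM$ with
\begin{gather}
\|[g\Omega]_N-\Theta\ph\|<3\eps,\qquad
\sum_{\eta\in F}\|[g\Omega,\eta]_N\|<\eps,\label{g1}\\
\sum_{\eta\in F}\|g^*\eta\|^2<3\eps,\qquad \|g^*g\Omega\|<3.\label{g2}
\end{gather}
This suffices. Indeed, $[g\Omega,\eta]_{M'}=[\Omega,g^*\eta]_{M'}$, and
$[g\Omega]_{M'}$ lies in the weakly compact set
$\{[\Omega,\xi]_{M'}:\|\xi\|\le3\}$. So we obtain the desired sequence from the
vectors $g\Omega$, by letting $\eps\to0$ and letting $F$ increase to a dense set.

Let $\mathcal T$ be the set of isometries $t\in M$ such that
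\begin{equation}\label{small}
\sum_{\eta\in F}\|t^*s_n^*\eta\|^2<\eps
\end{equation}
for infinitely many $n$. Every nonzero projection of $M$ dominates the range of
some $t\in\mathcal T$: divide it into sufficiently many ranges of isometries, and
use the pigeonhole principle. Applying this to spectral projections, we get
\[
\sup_{t\in\mathcal T}\langle xt\Omega,t\Omega\rangle=\max\Sp x\ge\ph(x)
\]
for self-adjoint $x\in M$. By the Hahn--Banach theorem, there are
$t_1,\dots,t_r\in\mathcal T$ and convex coefficients $\mu_j$ with
$\|\sum_j\mu_j[t_j\Omega]_M-\ph\|<\eps$.

Each sequence $(s_nt_j\Omega)_n$ is $N$-null. Choosing indices one at a time, we
find infinite sets $I_1,\dots,I_r$ such that \eqref{small} holds for $t=t_j$ and
$n\in I_j$, and such that the vectors $\xi_\alpha=s_nt_j\Omega$, where
$\alpha=(j,n)$ and $n\in I_j$, satisfy
\[
\sum_{\alpha\ne\beta}\|[\xi_\alpha,\xi_\beta]_N\|<\eps,\qquad
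\sum_\alpha\sum_{\eta\in F}\|[\xi_\alpha,\eta]_N\|<\eps.
\]
By Mazur's theorem, a convex combination of the $[s_nt_j\Omega]_N$, $n\in I_j$,
is within $\eps$ of $\Theta[t_j\Omega]_M$. Hence there are convex coefficients
$\lambda_\alpha$, finitely many of them nonzero, with
$\|\sum_\alpha\lambda_\alpha[\xi_\alpha]_N-\Theta\ph\|<2\eps$. Put
\[
g=\sum_{\alpha=(j,n)}\epsilon_\alpha\lambda_\alpha^{1/2}s_nt_j,
\]
where the $\epsilon_\alpha$ are independent uniform signs. Then \eqref{g1} holds
for every choice of signs. By \eqref{small},
$\mathbb E\sum_{\eta\in F}\|g^*\eta\|^2<\eps$. The $s_nt_j$ are contractions and
the moments of the signs are nonnegative, so
\[
\mathbb E\|g^*g\Omega\|^2\le
\mathbb E\Big(\sum_\alpha\epsilon_\alpha\lambda_\alpha^{1/2}\Big)^4\le3.
\]
By Markov's inequality, \eqref{g2} holds for some choice of signs.
\end{proof}

In the following proof, the use of the minimal tensor norm goes back to Effros
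and Lance \cite{EL}.

\begin{lem}\label{key}
For each normal state $\rho$ on $N$, there are unitaries $u_n\in M$ such that, for
every $\xi\in H$, the sequence $(u_n\xi)$ is $N$-null and $M'$-null, and
$[u_n\xi]_N\to\|\xi\|^2\rho$ in norm.
\end{lem}

\begin{proof}
Fix $b_1,\dots,b_r\in M'$. Let $X$ be the real Banach space of hermitian elements
of $(N_*)^r\oplus(M')_*$, and put
\[
\Lambda(\zeta)=([b_1\zeta]_N,\dots,[b_r\zeta]_N,[\zeta]_{M'})\in X.
\]
Let $\mathcal D$ be the set of $d\in X$ with the following property. For every
finite $F\subset H$ and $\eps>0$, some $\zeta\in H$ satisfies
$\|\Lambda(\zeta)-d\|<\eps$ and $\|[\zeta,\eta]_N\|+\|[\zeta,\eta]_{M'}\|<\eps$ for
all $\eta\in F$.

The set $\mathcal D$ is a norm closed cone. It is also closed under addition.
Indeed, having chosen $\zeta$ for $d$, choose $\zeta'$ for $d'$ after adding
$\zeta$ and the $b_i^*b_i\zeta$ to $F$. Then the cross terms in
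$\Lambda(\zeta+\zeta')$ are as small as we wish.

If $(\zeta_n)$ is admissible and $\Lambda(\zeta_n)\to d$ weakly, then
$d\in\mathcal D$. To see this, pass to a subsequence for which the norms of all
the cross terms, and of all $[\zeta_n,\eta]_N$ and $[\zeta_n,\eta]_{M'}$ with
$\eta\in F$, have a small sum. By Mazur's theorem some convex combination
$\sum\lambda_n\Lambda(\zeta_n)$ is close to $d$, and we take
$\zeta=\sum\lambda_n^{1/2}\zeta_n$.

We claim that
\[
d_0=(\|b_1\Omega\|^2\rho,\dots,\|b_r\Omega\|^2\rho,\ph')\in\mathcal D.
\]
Otherwise there is $(x_1,\dots,x_r,y)\in X^*$ which is nonnegative on $\mathcal D$
and negative at $d_0$. The self-adjoint element
$h=\sum_ix_i\otimes b_i^*b_i+1\otimes y$ of the algebraic tensor product
$N\odot M'$ then has $(\rho\otimes\ph')(h)<0$. On the other hand, the previous
paragraph and tightness give
\begin{equation}\label{pos}
\liminf_n\Big\langle\Big(\sum_ix_ib_i^*b_i+y\Big)\zeta_n,\zeta_n\Big\rangle\ge0
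\end{equation}
for every admissible sequence.

Give the admissible sequences the inner product
$\lim_{\mathcal U}\langle\zeta_n,\zeta'_n\rangle$, where $\mathcal U$ is a free
ultrafilter. On the resulting Hilbert space, $N$ and $M'$ have commuting
representations, which are normal by tightness. That of $N$ is faithful by Lemma
\ref{adm}. Since $M'$ is a factor, the product representation $\pi$ of
$N\odot M'$ is injective, by the lemma of Murray and von Neumann. Hence
$\|\pi(\cdot)\|$ is a $C^*$-norm and dominates the minimal one; see
\cite[Section IV.4]{T} for both facts. By \eqref{pos} we have $\pi(h)\ge0$. So
$h\ge0$ in $N\otimes_{\min}M'$, a contradiction. This proves the claim.

Now choose $b_i\in M'$ with $\{b_i\Omega\}$ dense in $H$. The claim gives a
sequence $(\zeta_n)$ which is $N$-null and $M'$-null, with
$[\zeta_n]_{M'}\to\ph'$ and $[b_i\zeta_n]_N\to\|b_i\Omega\|^2\rho$ in norm for each
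$i$. By Lemma \ref{std}(1), there are unitaries $u_n\in M$ with
$\|u_n\Omega-\zeta_n\|\to0$. The conclusion holds for $\xi=b_i\Omega$, and hence
for all $\xi$.
\end{proof}

\begin{lem}\label{mix}
Let $a\in M$ and $h_1,\dots,h_r\in M_+$ satisfy $a^*a+\sum_lh_l=1$. Let
$\rho_1,\dots,\rho_r$ be normal states on $N$. Then there are unitaries $w_n\in M$
such that $w_n\to a$ weakly and, in norm,
\[
\psi\circ\Ad w_n|_N\to\psi\circ\Ad a|_N+\sum_l\psi(h_l)\rho_l,\qquad\psi\in M_*.
\]
\end{lem}

\begin{proof}
Let $(u_n^{(l)})_n$ be given by Lemma \ref{key} for $\rho_l$. Passing to
subsequences successively in $l$, we may assume that
$\|[u_n^{(l)}\xi,u_n^{(m)}\eta]_A\|\to0$ for $l\ne m$, all $\xi,\eta\in H$ and
$A=N,M'$. The bounded sequence $g_n=a+\sum_lu_n^{(l)}h_l^{1/2}$ tends weakly to
$a$. All cross terms vanish in the limit, so in norm
\[
[g_n\xi]_N\to[a\xi]_N+\sum_l\langle h_l\xi,\xi\rangle\rho_l,\qquad
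[g_n\xi]_{M'}\to[\xi]_{M'}.
\]
By Lemma \ref{std}(1), there are unitaries $w_n$ with $(w_n-g_n)\Omega\to0$. Then
$w_n-g_n\to0$ strongly, and the lemma follows.
\end{proof}

For the correction step, fix linearly independent normal states
$\ph_1=\ph,\ph_2,\dots,\ph_k$ on $M$ and a faithful normal state $\omega$ on $N$.
For a unitary $u\in M$ put
\[
\err(u)=\sum_i\|\ph_i\circ\Ad u|_N-\omega\|.
\]

\begin{lem}\label{correct}
For each $\eps>0$ there is $\delta>0$ with the following property. If
$\err(u)<\delta$ and $\delta'>0$, there is a unitary $w\in M$ with
\[
\err(wu)<\delta',\qquad\|(w-1)\Omega\|<\eps,\qquad\|(w-1)u\Omega\|<\eps.
\]
\end{lem}

\begin{proof}
Choose self-adjoint $y_i\in M$ with $\ph_j(y_i)=\delta_{ij}$, and let
$L=\max_i\|y_i\|$. Fix $t\in(0,1)$ with $4t<\eps^2$, and put $C=2kL/t$. These
constants do not depend on $u$.

Write $\psi_i=\ph_i\circ\Ad u$. Let $\theta$ be the sum of the positive and
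negative parts of all the $\psi_i|_N-\omega$. Then $\|\theta\|=\err(u)$ and
$\pm(\psi_i|_N-\omega)\le\theta$. Lemma \ref{std}(2) gives a contraction $c\in N$
with
\[
(\omega+C\theta)\circ\Ad c=\omega,\qquad\omega((1-c)^*(1-c))\le C\err(u).
\]
It follows that $\|(1-c)u\Omega\|^2\le(C+4)\err(u)$. Since $\omega$ is faithful,
$\|(1-c)\Omega\|$ also tends to $0$ with $\err(u)$, uniformly in $u$. Choose
$\delta$ so that $\err(u)<\delta$ implies
\begin{equation}\label{near}
4\|(1-c)\xi\|<\eps^2\qquad\text{for }\xi=\Omega,\ u\Omega.
\end{equation}

Put $a=(1-t)^{1/2}c$, and define functionals on $N$ by
\[
\rho_0=\omega-\omega\circ\Ad a,\qquad\rho_i=\omega-\psi_i\circ\Ad a|_N.
\]
Then $\rho_0\ge C\theta\circ\Ad c$, so that
$\pm(\rho_i-\rho_0)\le\theta\circ\Ad c\le\rho_0/C$. Also $t\le\rho_0(1)\le1$. Let
$\rho=\rho_0/\rho_0(1)$ and $\gamma_i=\rho_i-\rho_i(1)\rho$. We have
$\gamma_i(1)=0$ and $\pm\gamma_i\le(2/C)\rho$. Hence
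$\rho_i^\pm=\rho\pm(C/2)\gamma_i$ are normal states on $N$. The positive elements
\[
h_0=(1-t)(1-c^*c),\qquad h_i^\pm=(L\pm uy_iu^*)/C
\]
have sum $1-a^*a$. Since $\psi_j(uy_iu^*)=\delta_{ij}$, we get
\[
\psi_j(h_0)\rho+\sum_{i,\pm}\psi_j(h_i^\pm)\rho_i^\pm
=\psi_j(1-a^*a)\rho+\gamma_j=\rho_j.
\]
Lemma \ref{mix} now gives unitaries $w_n\to a$ weakly with $\err(w_nu)\to0$. For
$\xi=\Omega$ and $\xi=u\Omega$, \eqref{near} gives
\[
\lim_n\|(w_n-1)\xi\|^2=2\operatorname{Re}\langle(1-a)\xi,\xi\rangle
\le2t+2\|(1-c)\xi\|<\eps^2.
\]
Take $w=w_n$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (i) $\Rightarrow$ (ii) is trivial.

Assume (ii). Fix a faithful normal state $\omega$ on $N$, and take isometries
$t_1,\dots,t_k\in M$ with orthogonal ranges. Each $[t_i\Omega,t_j\Omega]_M$ is a
linear combination of normal states. So there is a unitary $u$ with
\[
\|[ut_i\Omega,ut_j\Omega]_N-\delta_{ij}\omega\|\le1/k,\qquad i,j=1,\dots,k.
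\]
By Lemma \ref{bessel}, some $s_k=zut_i$ has $\nu(s_k\Omega)\le\sqrt{2/k}$. As
$[s_k\Omega]_N\to\omega(z\,\cdot)$ in norm, (iii) holds.

Assume (iii). We may add $\ph$ to the given states and pass to a basis of their
span which consists of some of these states and contains $\ph$. Each discarded
state is a linear combination of the remaining ones with coefficients summing to
$1$. So we are in the setting of Lemma \ref{correct}. Let $\delta_n$ correspond
to $\eps=2^{-n}$, with $\delta_n\to0$. Lemma \ref{key} gives a unitary $v_1$ with
$\err(v_1)<\delta_1$. Inductively, Lemma \ref{correct} gives $v_{n+1}=w_nv_n$ with
$\err(v_{n+1})<\delta_{n+1}$ and
\[
\|(v_{n+1}-v_n)\Omega\|<2^{-n},\qquad
\|(v_{n+1}^*-v_n^*)\Omega\|=\|(w_n-1)\Omega\|<2^{-n}.
\]
Since $\Omega$ is separating, $(v_n)$ converges $*$-strongly to a unitary $u\in M$,
and $\err(u)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{typeI}]
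By \cite[Theorem 11.1]{HS}, $M$ has a faithful normal state whose centralizer is
of type II$_1$. Let $\Omega$ be its vector in the positive cone, and put
$B=JM_\ph J\subset N'$. The algebra $N'$ is of type I; let $\Tr$ be a faithful
normal semifinite trace on it. No nonzero projection $q\in N'$ of finite trace
commutes with $B$. Otherwise $B$ would map unitally into a type I$_n$ summand of
$qN'q$, although $B$ contains $M_{n+1}(\mathbb C)$ unitally.

We use the usual Hilbert space averaging, as in \cite{P2}. Let $e,f\in N'$ be
projections of finite trace. In $L^2(N',\Tr)$, consider the closed convex hull of
the $vev^*$, with $v\in B$ unitary. Its element of least norm commutes with $B$,
so it is $0$. Hence $\inf_v\Tr(fvev^*)=0$. The density of $[\Omega]_{N'}$ is
dominated by a multiple of such an $e$ plus a positive operator of arbitrarily
small trace. Thus $\inf_v\|fv\Omega\|=0$. Since
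\[
\|[v\Omega,\eta]_N\|\le\|fv\Omega\|\,\|\eta\|+\|(1-f)\eta\|
\]
and the projections $f$ increase to $1$, there are unitaries $v_n\in B$ such that
$(v_n\Omega)$ is $N$-null. We have $[v_n\Omega]_N=\ph|_N$, and
$v_n\Omega=u_n\Omega$ for some unitary $u_n\in M_\ph$. So $s_n=zu_n$ satisfies (iii).
\end{proof}

\begin{rem}
One cannot allow countably many states unless $N=\mathbb C$, since a dense family
would force $u^*xu=\omega(x)1$ for all $x\in N$. The faithfulness of $\omega$ is
necessary as soon as one $\ph_i$ is faithful.
\end{rem}

\section{Subalgebras which detect normality}\label{detect}

We say that $N\subset M$ \emph{detects normality} if every state on $M$ with
normal restriction to $N$ is normal. This property passes to $eNe\subset eMe$ for
a projection $e\in N$, and to $Nf\subset fMf$ for a projection $f\in N'\cap M$. An
inclusion of finite index detects normality, because $\psi\le c^{-1}\psi\circ E$
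for every state $\psi$ on $M$.

\begin{thm}\label{ext}
Let $M$ be of type III$_\lambda$ with $0<\lambda\le1$. Then $N$ is flexible if and
only if no summand of $N\subset M$ detects normality.
\end{thm}

We need two lemmas.

\begin{lem}\label{ui}
Suppose that $N\subset M$ detects normality. Let $\psi_n$ be positive normal
functionals on $M$ whose restrictions to $N$ form a relatively weakly compact set.
If $y_n\in M$ are positive contractions tending strongly to $0$, then
$\psi_n(y_n)\to0$.
\end{lem}

\begin{proof}
The set $\{\psi_n\}$ is bounded. Every element of its weak$^*$ closure in $M^*$ is
normal on $N$, hence normal. So $\{\psi_n\}$ is relatively weakly compact in
$M_*$, and Akemann's criterion applies.
\end{proof}

\begin{lem}\label{diam}
Let $B$ be a factor of type III$_\lambda$, $0<\lambda\le1$, with separable predual.
There is $\kappa>0$ such that, for any normal states $\chi,\omega$ on $B$, some
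contraction $b\in B$ satisfies $\chi\circ\Ad b\le\omega$ and $\chi(b^*b)\ge\kappa$.
\end{lem}

\begin{proof}
By \cite{CS,CHS}, the distance between the unitary orbits of two normal states on
$B$ is at most $2(1-\lambda^{1/2})/(1+\lambda^{1/2})<2$. So, for some $\kappa>0$
depending only on $\lambda$, there is a unitary $w$ with
$\chi\circ\Ad w-\omega=\theta-\theta'$, where $\theta,\theta'\ge0$ and
$\|\theta'\|\le1-\kappa$. Take $c$ from Lemma \ref{std}(2) for $\omega,\theta$, and
put $b=cw$. Then $\chi\circ\Ad b=\omega-\theta'\circ\Ad c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
Let $N$ be flexible, let $z$ be a nonzero central projection of $N$, and let
$\omega$ be a faithful normal state on $N$. For each $k$, there are $k$ normal
states on $M$ which extend $\omega$ and have orthogonal supports. One of them,
$[\zeta_k]_M$, has support $p_k$ with $\ph(p_k)\le1/k$. The functionals
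$[z\zeta_k]_{zMz}$ all restrict to $\omega$ on $Nz$, and $zp_kz\to0$ strongly. But
\[
\|p_kz\zeta_k\|^2\ge\langle z\zeta_k,\zeta_k\rangle^2=\omega(z)^2.
\]
By Lemma \ref{ui}, $Nz\subset zMz$ does not detect normality.

Conversely, suppose that $Nz\subset zMz$ does not detect normality. We construct a
sequence as in Theorem \ref{main}(iii). Taking a singular part, we find a singular
state $\psi$ on $M$ such that $\psi(z)=1$ and $\rho=\psi|_N$ is normal. There are
projections $p_n\downarrow0$ in $zMz$ with $\psi(p_n)=1$, by
\cite[Theorem III.3.8]{T}. For fixed $n$, the normal states supported under
$p_n-p_m$ for some $m>n$ form a convex set, whose weak$^*$ closure contains $\psi$.
By Mazur's theorem, $\rho$ is a norm limit of their restrictions to $N$.

Given $k$, we can therefore choose unit vectors $\xi_1,\dots,\xi_k\in zH$ such that
the $[\xi_j]_M$ have orthogonal supports and $\|[\xi_j]_N-\rho\|\le1/k$. Take
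isometries $v_1,\dots,v_k\in M'$ with orthogonal ranges, and put
\[
\zeta_m=k^{-1/2}\sum_{j=1}^ke^{2\pi imj/k}v_j\xi_j,\qquad m=1,\dots,k.
\]
For $j\ne l$, the functional $[v_j\xi_j,v_l\xi_l]$ vanishes both on $M$ and on $M'$.
So $\chi=[\zeta_m]_{M'}$ is a state independent of $m$, and
$\|[\zeta_m,\zeta_l]_N-\delta_{ml}\rho\|\le1/k$.

Apply Lemma \ref{diam} to $\chi$ and $\ph'$. We get a contraction $b\in M'$ with
$[b\zeta_m]_{M'}\le\ph'$ and $\|b\zeta_m\|^2\ge\kappa$ for all $m$. By Lemma
\ref{bessel}, choose $m$ with $\nu(b\zeta_m)\le\sqrt{2/k}$. The domination by $\ph'$
gives $b\zeta_m=s_k\Omega$ for a contraction $s_k\in zM$. The sequence
$(s_k\Omega)$ is $N$-null and bounded away from $0$. It is $N$-tight because
$[s_k\Omega]_N\le[\zeta_m]_N$, and the right side tends to $\rho$ in norm as
$k\to\infty$.
\end{proof}

We next show that an inclusion which detects normality has an expectation. Two
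known results are needed. All algebras in them have separable predual.

\begin{itemize}
\item[(a)] (Marrakchi \cite[Theorem B]{M2}.) If $N\subset\Gamma$ has a faithful
normal conditional expectation, then there is an AFD subalgebra $R\subset N$, the
range of a faithful normal conditional expectation $E_R:N\to R$, such that
$R'\cap\Gamma=N'\cap\Gamma$.
\item[(b)] (Wirth \cite[Section 4.2]{W}; see also \cite[Section 2.5 and Theorem
5.18]{KW}.) Let $\omega$ be a faithful normal state on $N$. Let $\mathcal K$ be a
separable $N$-$N$ bimodule with a strongly continuous unitary group $(U_t)$ such
that $U_t(x\xi y)=\sigma^\omega_t(x)(U_t\xi)\sigma_t^\omega(y)$. Then there is an
inclusion $N\subset\Gamma$ with a faithful normal conditional expectation $E_N$,
such that $\mathcal K$ is an $N$-$N$ subbimodule of $L^2(\Gamma)$.
\end{itemize}
In (b), $\Gamma$ is the operator-valued free Araki--Woods algebra of the Tomita
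correspondence $\mathcal K\oplus\overline{\mathcal K}$. It acts standardly on the
Fock space, which is separable. If $N$ is amenable or has no type III$_1$ part,
(a) already follows from \cite[Theorems D and E]{M1}. The idea of reducing to an
amenable subalgebra in this way is Marrakchi's.

\begin{prop}\label{exp}
If $N\subset M$ detects normality, there is a normal conditional expectation of
$M$ onto $N$.
\end{prop}

\begin{proof}
View $H=L^2(M)$ as an $N$-$N$ bimodule. For a faithful normal state $\omega$ on $N$,
let $\mathcal K=L^2(\mathbb R;H)$ with
\[
(x\xi y)(t)=\sigma^\omega_{-t}(x)\,\xi(t)\,\sigma^\omega_{-t}(y),\qquad
(U_s\xi)(t)=\xi(t-s).
\]
Take $\Gamma$ from (b), and then $R$ from (a). By Connes' cocycle theorem, the
isomorphism class of the bimodule $\mathcal K$ does not depend on $\omega$. So we
may now assume $\omega=\omega_0\circ E_R$, with $\omega_0$ a faithful normal state on
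$R$. For $A=R$ or $N$, call a vector $\xi$ in an $N$-$N$ bimodule
\emph{$A$-central} if $x\xi=\xi\sigma^\omega_{i/2}(x)$ for all entire analytic
$x\in A$.

Since $R$ is injective, $E_R$ extends to a conditional expectation $F:M\to R$. It
is normal because $N$ detects normality. Its support $f$ commutes with $R$, and
$F$ induces a faithful normal expectation of $fMf$ onto $Rf\cong R$. This gives an
isometric $R$-$R$ bimodule map $V_0:L^2(R)\to H$ sending $\omega_0^{1/2}$ to
$\xi_0=(\omega_0\circ F)^{1/2}$. Note that $[\xi_0]_N=\omega$. The formula
\[
(V\eta)(t)=1_{[0,1]}(t)V_0\Delta_{\omega_0}^{-it}\eta
\]
defines an isometric $R$-$R$ bimodule map $V:L^2(R)\to\mathcal K\subset L^2(\Gamma)$.
So $\xi=V\omega_0^{1/2}=1_{[0,1]}\xi_0$ is $R$-central. We claim that it is
$N$-central.

Compressing the right action of $\Gamma$ by $V$ gives a normal conditional
expectation $F_1:\Gamma\to R$ with $\langle\xi y,\xi\rangle=\omega_0(F_1(y))$. Put
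$\chi=\omega\circ E_N$ and $\chi_1=\chi+\omega_0\circ F_1$. Both $\chi$ and $\chi_1/2$
are compositions of $\omega_0$ with faithful normal expectations onto $R$. Their
modular groups therefore agree on $R$, so
\[
[D\chi_1:D\chi]_t\in R'\cap\Gamma=N'\cap\Gamma.
\]
Thus $\sigma^{\chi_1}$ restricts to $\sigma^\omega$ on $N$, and $\chi_1^{1/2}$ is
$N$-central. Since $\omega_0\circ F_1\le\chi_1$, we have $\xi=b\chi_1^{1/2}$ for some
$b\in\Gamma$. Both vectors are $R$-central, so $b\in R'\cap\Gamma=N'\cap\Gamma$. The
claim follows.

For analytic $x\in N$, the claim says that
$\sigma^\omega_{-t}(x)\xi_0=\xi_0\sigma^\omega_{-t+i/2}(x)$ for almost all $t\in[0,1]$.
By continuity this holds at $t=0$, so $\xi_0$ is $N$-central. Hence
$W:x\omega^{1/2}\mapsto x\xi_0$ is an isometric $N$-$N$ bimodule map of $L^2(N)$ into
$H$. The required expectation is $y\mapsto W^*yW$.
\end{proof}

\begin{prop}\label{fin}
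Let $N$ be a subfactor of $M$ which detects normality. Then $N'\cap M$ is finite
dimensional, and for each minimal projection $f\in N'\cap M$ there is a faithful
normal conditional expectation of $fMf$ onto $Nf$. If $N$ is of type III$_\mu$ with
$0<\mu\le1$, then $N\subset M$ has finite index.
\end{prop}

\begin{proof}
Fix a faithful normal state $\omega$ on $N$. For each nonzero projection
$f\in N'\cap M$ we have $Nf\cong N$, so $\omega$ extends to a normal state on $M$
supported under $f$. By Lemma \ref{ui}, there is no infinite orthogonal sequence of
such projections. Thus $N'\cap M$ is finite dimensional. If $f$ is minimal,
Proposition \ref{exp} gives a normal expectation of $fMf$ onto $Nf$. It is faithful,
since its support lies in the relative commutant $\mathbb Cf$.

Now let $N$ be of type III$_\mu$. Suppose first that $N'\cap M=\mathbb C$, and that
the expectation $E$ satisfies no inequality $E(x)\ge cx$. Given $n$, choose $x\ge0$
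and $\delta>0$ with $x\not\le2n(E(x)+\delta)$. Then
\[
y=(E(x)+\delta)^{-1/2}x(E(x)+\delta)^{-1/2}
\]
has $E(y)\le1$ and $\|y\|>2n$. So the spectral projection $p$ of $y$ for $[n,\infty)$
is nonzero, and $E(p)\le1/n$. Take a unit vector $\xi\in pH$. Lemma \ref{diam} gives a
contraction $b\in N$ with $[b\xi]_N\le\omega$ and $\|b\xi\|^2\ge\kappa$. Put
$\psi_n=[b\xi]_M$ and $y_n=bpb^*$. Then
\[
\omega(E(y_n))\le1/n,\qquad
\psi_n(y_n)=\|pb^*b\xi\|^2\ge\langle b^*b\xi,\xi\rangle^2\ge\kappa^2.
\]
This contradicts Lemma \ref{ui}.

In general, let $f_1,\dots,f_r$ be minimal projections in $N'\cap M$ with sum $1$. By
the case just treated, there are normal conditional expectations $E_j:M\to N$ and
$c>0$ with $E_j(x)f_j\ge cf_jxf_j$ for $x\ge0$. Then
\[
\frac1r\sum_jE_j(x)\ge\frac cr\sum_jf_jxf_j\ge\frac c{r^2}\,x,
\]
so the index is finite.
\end{proof}

\section{Factors of type III$_1$}\label{one}

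We can now give the complete answer in type III$_1$.

\begin{thm}\label{IIIone}
Let $M$ be a factor of type III$_1$ with separable predual, and let $N$ be a unital
von Neumann subalgebra. Then $N$ is flexible if and only if $Nz\subset zMz$ has
infinite index for every nonzero central projection $z\in N$.
\end{thm}

\begin{cor}\label{examples}
In such a factor, every subfactor of infinite index is flexible. So is every
subalgebra which has no factor of type III$_1$ as a direct summand, for instance
every semifinite subalgebra and every subalgebra with diffuse center.
\end{cor}

It remains to see that a subalgebra which detects normality has a direct summand to
which Proposition \ref{fin} applies. Both lemmas below use the theorem of \cite{CS}:
the unitary orbit of a normal state on a type III$_1$ factor is norm dense in the
normal states.

\begin{lem}\label{center}
If $M$ is of type III$_1$ and $N$ detects normality, then the center of $N$ has a
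minimal projection.
\end{lem}

\begin{proof}
Suppose not. For each $k$, choose orthogonal central projections $e_1,\dots,e_k\in N$
with $\ph(e_j)=1/k$. Let $\chi=k\ph|_{e_1Me_1}$. By \cite{CS}, there are partial
isometries $w_j$ with $w_j^*w_j=e_1$ and $w_jw_j^*=e_j$, such that the state
$k\ph(w_j\cdot w_j^*)$ on $e_1Me_1$ is within $1/k$ of $\chi$. The partial isometries
\[
v_m=k^{-1/2}\sum_je^{2\pi imj/k}w_j,\qquad m=1,\dots,k,
\]
have initial projection $e_1$ and orthogonal ranges. Choose $m$ with
$\ph(v_mv_m^*)\le1/k$, and put $\psi_k=\chi\circ\Ad v_m$. Then $\psi_k(v_mv_m^*)=1$.
For $x\in N$ we have $\psi_k(x)=k^{-1}\sum_j\chi(w_j^*xw_j)$, so
$\|(\psi_k-\ph)|_N\|\le1/k$. This contradicts Lemma \ref{ui}.
\end{proof}

A faithful normal state is \emph{lacunary} if $1$ is isolated in the spectrum of its
modular operator. Every factor with separable predual which is not of type III$_1$
has a nonzero corner with a lacunary state. This is clear for semifinite factors, and
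follows from \cite[Sections 4.3 and 5.3]{C} otherwise.

\begin{lem}\label{lac}
Let $M$ be of type III$_1$, and let $N$ be a subfactor with a faithful normal
conditional expectation $E$. If $N$ detects normality, then $N$ is of type III$_1$.
\end{lem}

\begin{proof}
Suppose not. Passing to a corner, we may assume that $N$ has a lacunary state $\omega$.
Take $\ph=\omega\circ E$ and $\Omega=\ph^{1/2}$. Given $k$, choose positive numbers
$d_1,\dots,d_k\le2/k$ with sum $1$ such that $d_j/d_i\notin\Sp\Delta_\omega$ for
$i\ne j$. Any distinct numbers with sum $1$ close enough to $1/k$ will do. Let $D$ be
the diagonal matrix with these entries.

By \cite{CS}, for each $\eps>0$ we can write $M=M_0\otimes M_k(\mathbb C)$, with matrix
units $e_{ij}$, so that $\|\ph-\tilde\ph\|<\eps$ for a state
$\tilde\ph=\ph_0\otimes\Tr(D\,\cdot)$. Let $v=(d_j^{1/2})_j\in\mathbb C^k$ and
$\psi=\ph_0\otimes\langle\,\cdot\,v,v\rangle$. With $r_{ij}=(d_j/d_i)^{1/2}$ we have
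\begin{equation}\label{off}
\psi(x)=\tilde\ph(x)+\sum_{i\ne j}r_{ij}\,\tilde\ph(xe_{ji}),\qquad x\in M.
\end{equation}
Since $\tilde\ph^{1/2}e_{ji}=r_{ij}e_{ji}\tilde\ph^{1/2}$, the
Araki--Powers--St\o rmer inequality gives
\[
\|(\Delta_\ph^{1/2}-r_{ij})e_{ji}\Omega\|\le(1+r_{ij})\eps^{1/2}.
\]
The projection onto $\overline{N\Omega}$ commutes with $\Delta_\ph$, and $\Delta_\ph$
restricts to $\Delta_\omega$ there. As $\Delta_\omega^{1/2}-r_{ij}$ has a bounded
inverse for $i\ne j$, we get $\|E(e_{ji})\Omega\|\to0$ as $\eps\to0$.

For $x\in N$ we have $\ph(xe_{ji})=\omega(xE(e_{ji}))$. Hence \eqref{off} shows that
$\|\psi|_N-\omega\|<1/k$ once $\eps$ is small enough. On the other hand, the projection
$p\in1\otimes M_k(\mathbb C)$ onto $\mathbb Cv$ satisfies $\psi(p)=1$ and
$\ph(p)\le\sum_jd_j^2+\eps\le2/k+\eps$. Letting $k\to\infty$ contradicts Lemma
\ref{ui}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{IIIone} and Corollary \ref{examples}]
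A summand of finite index detects normality, so it prevents flexibility by Theorem
\ref{ext}.

Conversely, if $N$ is not flexible, some summand detects normality, again by Theorem
\ref{ext}. By Lemma \ref{center} we can pass to a smaller summand $Nz\subset zMz$ in
which $Nz$ is a factor. Let $f$ be a minimal projection of its relative commutant.
Proposition \ref{fin} and Lemma \ref{lac}, the latter applied to $Nf\subset fMf$, show
that $Nz\cong Nf$ is of type III$_1$. By the last assertion of Proposition \ref{fin},
$Nz\subset zMz$ has finite index. This proves both statements.
\end{proof}

\section{Factors of type III$_\lambda$, $0\le\lambda<1$}\label{other}

Part of Theorem \ref{IIIone} survives. By Theorem \ref{ext} and Proposition \ref{fin},
if $M$ is of type III$_\lambda$ and $N$ is a subfactor of type III$_\mu$, with
$\lambda,\mu\in(0,1]$, then $N$ is flexible if and only if its index is infinite. For
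arbitrary subalgebras, however, the index criterion characterizes type III$_1$.

\begin{thm}\label{fail}
Let $M$ be a factor of type III$_\lambda$, $0\le\lambda<1$, with separable predual.
Then $M$ has a subalgebra $N$ which is not flexible, although no summand of $N\subset M$
has finite index. For $\lambda>0$, we can take $N$ to be a II$_1$ factor.
\end{thm}

\begin{proof}
As $M$ is isomorphic to its nonzero corners, we may assume that $\ph$ is lacunary. Let
$N=M_\ph$. For $\lambda>0$ take $\ph$ of period $2\pi/|\log\lambda|$, so that $N$ is a
II$_1$ factor \cite{C}. The algebra $N$ is finite, and an extension of finite index of a
finite algebra is finite \cite[Section 1.1]{P1}. So no summand has finite index.

Write $\Delta=\Delta_\ph$, and choose $\gamma>0$ with
$\Sp(\log\Delta)\cap(-2\gamma,2\gamma)=\{0\}$. Let $f$ be a smooth even function
supported in $(-\gamma,\gamma)$, with $0\le f\le1$ and
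$\sum_{n\in\mathbb Z}f(t-n\gamma)=1$. Let $y\in M$ be self-adjoint with compact spectrum
for $\sigma^\ph$. Then $y$ is a finite sum $\sum_ny_n$, where $y_n\in M$ and
\[
y_n\Omega=f(\log\Delta-n\gamma)y\Omega,\qquad y_n^*=y_{-n}.
\]
The $\sigma^\ph$-spectrum of $y_n^*y_n$ lies in $(-2\gamma,2\gamma)$, so $y_n^*y_n\in N$.

Let $\psi$ be a normal state on $M$ which extends $\ph|_N$. For $n\ge0$ we have
$|\psi(y_{\pm n})|\le\psi(y_n^*y_n)^{1/2}=\|y_n\Omega\|$, and
\[
\|y_n\Omega\|\le e^{-(n-1)\gamma/2}\|\Delta^{1/2}y_n\Omega\|
=e^{-(n-1)\gamma/2}\|y_{-n}\Omega\|\le e^{-(n-1)\gamma/2}\|y\Omega\|.
\]
Hence $|\psi(y)|\le C\|y\Omega\|$, where $C$ depends only on $\gamma$. By Kaplansky's
density theorem, this holds for all self-adjoint $y\in M$. In particular, the support
$p$ of $\psi$ satisfies $\ph(p)\ge C^{-2}$.

Thus at most $C^2$ normal extensions of $\ph|_N$ can have mutually orthogonal supports.
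If $k>C^2$ and $\ph_1,\dots,\ph_k$ have orthogonal supports, no unitary $u$ satisfies
$\ph_i\circ\Ad u|_N=\ph|_N$ for all $i$.
\end{proof}

For these factors, flexibility is characterized by Theorem \ref{main}, and also by
Theorem \ref{ext} if $\lambda>0$. We have not obtained a description of all their
flexible subalgebras in terms of an index.

\begin{thebibliography}{KOS}
\bibitem[BC]{BC} D. Bisch, J. C\'aceres: {\em The Carpenter property for subfactors of
uniform infinite index}, arXiv:2611.02006.
\bibitem[C]{C} A. Connes: {\em Une classification des facteurs de type III}, Ann. Sci.
\'Ecole Norm. Sup. (4) {\bf 6} (1973), 133--252.
\bibitem[CHS]{CHS} A. Connes, U. Haagerup, E. St\o rmer: {\em Diameters of state spaces
of type III factors}, Lecture Notes in Math. {\bf 1132}, Springer (1985), 91--116.
\bibitem[CS]{CS} A. Connes, E. St\o rmer: {\em Homogeneity of the state space of factors
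of type III$_1$}, J. Funct. Anal. {\bf 28} (1978), 187--196.
\bibitem[EL]{EL} E. G. Effros, E. C. Lance: {\em Tensor products of operator algebras},
Adv. Math. {\bf 25} (1977), 1--34.
\bibitem[HS]{HS} U. Haagerup, E. St\o rmer: {\em Equivalence of normal states on von
Neumann algebras and the flow of weights}, Adv. Math. {\bf 83} (1990), 180--262.
\bibitem[J]{J} Y. Jeong: {\em Flattening and asymptotic orthogonalization of completely
positive maps}, arXiv:2608.14487.
\bibitem[KOS]{KOS} Y. Kawahigashi, Y. Ogata, E. St\o rmer: {\em Normal states of type III
factors}, arXiv:1301.5737.
\bibitem[KW]{KW} R. Kumar R, M. Wirth: {\em Operator-valued twisted Araki--Woods
algebras}, arXiv:2406.06179.
\bibitem[M1]{M1} A. Marrakchi: {\em Kadison's problem for type III subfactors and the
bicentralizer conjecture}, Invent. Math. {\bf 239} (2025), 79--163.
\bibitem[M2]{M2} A. Marrakchi: {\em Kadison's problem and ergodicity of the bicentralizer
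flow}, arXiv:2606.23636.
\bibitem[PP]{PP} M. Pimsner, S. Popa: {\em Entropy and index for subfactors}, Ann. Sci.
\'Ecole Norm. Sup. (4) {\bf 19} (1986), 57--106.
\bibitem[P1]{P1} S. Popa: ``Classification of Subfactors and Their Endomorphisms'', CBMS
Regional Conference Series {\bf 86}, Amer. Math. Soc. (1995).
\bibitem[P2]{P2} S. Popa: {\em Asymptotic orthogonalization of subalgebras in II$_1$
factors}, arXiv:1707.07317.
\bibitem[T]{T} M. Takesaki: ``Theory of Operator Algebras I'', Springer (1979).
\bibitem[U]{U} A. Uhlmann: {\em The ``transition probability'' in the state space of a
$*$-algebra}, Rep. Math. Phys. {\bf 9} (1976), 273--279.
\bibitem[W]{W} M. Wirth: {\em The differential structure of generators of GNS-symmetric
quantum Markov semigroups}, arXiv:2207.09247.
\end{thebibliography}
\end{document}
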